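\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\MT}{\mathcal{MT}_k}
\newcommand{\BT}{\mathcal{BT}_k^{\mathrm{cl}}}
\DeclareMathOperator{\Hom}{Hom}
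\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\BMod}{BMod}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The center functor is fully faithful without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kong and Zheng proved that the Drinfeld center is a fully faithful functor on indecomposable multi-fusion categories in characteristic zero. We remove the assumptions of semisimplicity, finiteness and characteristic zero. For arbitrary indecomposable multi-tensor categories over an algebraically closed field, bimodules, invertible or not, correspond bijectively to closed monoidal bimodules between the centers of the ind-completions. The only requirement, on either side, is that the category come from an algebra with several objects in a tensor category. The correspondence preserves and reflects composition. Composition over a center is always given by the relative tensor product if and only if the underlying tensor category has enough projectives.
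\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A fusion category is determined up to Morita equivalence by its Drinfeld center \cite{eno-w}, and Morita equivalences correspond to braided equivalences of centers \cite{eno-h}. Kong and Zheng showed that these two facts are the invertible part of one statement. To a $\CC$-$\CD$-bimodule $\CM$ they attached the monoidal category $\FZ(\CM)=\Fun_{\CC|\CD}(\CM,\CM)$, on which $\FZ(\CC)$ and $\FZ(\CD)$ act centrally. They proved that the resulting functor is fully faithful on indecomposable multi-fusion categories and nonzero semisimple bimodules in characteristic zero \cite[Theorem 3.3.7]{kz}. Pointed and symmetry enriched versions were given in \cite{kyz,sun}.

Without semisimplicity, the invertible part is known for finite tensor categories. After earlier work in \cite{dn,egno}, this was established by Ostrik and Utiralova \cite[Corollary 5.14]{ou} and by Shimizu and Yadav \cite[Theorem 5.1]{sy}. Their proofs use Frobenius--Perron dimensions and the exactness of simple algebras \cite{csz}. Both tools belong to the theory of finite categories, which excludes, for instance, representations of algebraic groups of positive dimension.

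In this paper, we prove the whole theorem with no semisimplicity or finiteness assumption, over an algebraically closed field $k$ of any characteristic. It is necessary to pass to ind-completions, as in \cite{es}: the category of finite-dimensional vector spaces graded by an infinite finitely generated simple group has trivial center. The other changes are listed in the following dictionary.
\begin{center}
\begin{tabular}{|c||c|}
\hline
in \cite{kz} & in this paper \\
\hline\hline
multi-fusion category & multi-tensor category, not necessarily finite \\
\hline
semisimple bimodule & admissible bimodule \\
\hline
closed multi-fusion bimodule & closed monoidal bimodule of tensor type \\
\hline
tensor product over a center & composite \\
\hline
\end{tabular}
\end{center}
A module category is admissible if it consists of the modules over an algebra, possibly infinite and with several objects (Definition \ref{def:adm}). A monoidal category is of tensor type if it consists of the bimodules over such an algebra in some tensor category (Definition \ref{def:type}). A composite is a flat and dominant image of the relative tensor product (Definition \ref{def:composite}). For indecomposable multi-tensor categories $\CC,\CD,\CE$ we prove the following.
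\begin{enumerate}
\item The assignment $\CM\mapsto\FZ(\CM)$ is an equivalence from the groupoid of nonzero admissible $\CC$-$\CD$-bimodules to the groupoid of closed monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodules of tensor type (Theorem \ref{thm:groupoid}).
\item For nonzero admissible bimodules ${}_\CC\CM_\CD$, ${}_\CD\CN_\CE$, ${}_\CC\CP_\CE$, the monoidal bimodule $\FZ(\CP)$ is a composite of $\FZ(\CM)$ and $\FZ(\CN)$ if and only if $\CP\simeq\CM\boxtimes_\CD\CN$ (Theorem \ref{thm:composite}).
\item The canonical functor $\FZ(\CM)\boxtimes_{\FZ(\CD)}\FZ(\CN)\to\FZ(\CM\boxtimes_\CD\CN)$ is an equivalence for all $\CC,\CE,\CM,\CN$ if and only if $\CD$ has enough projectives (Theorem \ref{thm:proj}).
\end{enumerate}
It follows that $\FZ$ is a fully faithful functor on a category whose objects are all indecomposable multi-tensor categories, and whose morphisms include all tensor functors and all nonzero finite bimodules between finite categories (Theorem \ref{thm:main}).

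The proof has three steps. First, we prove a double centralizer theorem by descent, using injective objects where the finite theory uses projective ones (Section \ref{sec:descent}). Second, we deduce a Skolem--Noether theorem, which says that a compatible action of $\FZ(\CM)$ on another bimodule splits off $\CM$ as a tensor factor (Section \ref{sec:sn}). This gives faithfulness and controls composition. Third, we realize every braided equivalence of centers by an invertible bimodule (Section \ref{sec:realize}). The usual dimension count is replaced there by computing one functor category in two ways.

As byproducts, we recover the theorem of Kong and Zheng and that of Shimizu and Yadav, and we find that a tensor functor is determined up to conjugation by its centralizer. The hypotheses that remain are discussed in Remark \ref{rem:limits}.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field and $\bk$ is the category of all vector spaces over $k$. Categories are $k$-linear and locally presentable. Functors, other than right adjoints, are $k$-linear and \emph{preserve colimits}; so do tensor products and actions in each variable. In this setting the tensor products $\boxtimes$ and $\boxtimes_\CT$ always exist \cite{bbj,bjs}. We write $\Fun_\CT$ for module functors on either side, and $\End_\CT(\CM)$ for $\Fun_\CT(\CM,\CM)$ under composition. A functor between Grothendieck categories is \emph{faithfully exact} if it is exact and kills no nonzero object.

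We call a functor $f:\CX\to\CY$ \emph{generating} if its right adjoint $u$ preserves colimits and is conservative. The second condition means that the image of $f$ generates $\CY$ under colimits. The Barr--Beck theorem is used in two forms.
\begin{itemize}
\item If $f$ is generating, then $\CY$ is the category of modules over the monad $uf$. If moreover $\CX$ is Grothendieck, then so is $\CY$, and $u$ is faithfully exact.
\item If $f$ is faithfully exact, then $\CX$ is the category of comodules over the comonad $fu$. Conversely, the comodules over an exact comonad on a Grothendieck category form a Grothendieck category, with faithfully exact forgetful functor.
\end{itemize}

\subsection{Multi-tensor categories}\label{sec:tensor}

We call a category \emph{locally finite} if it is the ind-completion of a small abelian category with finite-dimensional morphism spaces and objects of finite length. Its compact objects are those of finite length. A tensor product of two locally finite categories is locally finite, and its simple objects are the products of simple objects.

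\begin{defn}
A \emph{multi-tensor category} is a locally finite monoidal category whose compact objects form a rigid monoidal subcategory. It is a \emph{tensor category} if $\one$ is simple, and \emph{indecomposable} if it is nonzero and not a direct sum of two nonzero multi-tensor categories. It has \emph{enough projectives} if its compact projective objects generate.
\end{defn}

These are the ind-completions of the categories of \cite[Definition 4.1.1]{egno}. If $\CC$ and $\CD$ are tensor categories, so is $\CC\boxtimes\CD$ \cite[Section 4.6]{egno}. As in \cite{kz}, duals are written so that $a^L\otimes-$ is left adjoint and $a^R\otimes-$ is right adjoint to $a\otimes-$.

\begin{rem}\label{rem:adjoint}
An adjoint of a module functor over a multi-tensor category $\CT$ commutes with the action of compact objects \cite[Remark 2.1.9]{kz}. It is therefore a module functor as soon as it preserves colimits. In particular, a generating module functor remains generating after applying $-\boxtimes_\CT\CY$.
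\end{rem}

\begin{lem}\label{lem:biexact}
Let $\CT$ be a tensor category and $\CY$ a $\CT$-module which is a Grothendieck category. Then the action is exact in each variable, and $t\odot y\neq0$ whenever $t,y\neq0$.
\end{lem}

\begin{proof}
For compact $t$, the functor $t\odot-$ has both adjoints, and $\Hom(y',t\odot y)\simeq\Hom(t^L\odot y',y)$ is left exact in $t$. Exactness follows by taking filtered colimits. For the last claim we may replace $t$ by a nonzero compact subobject, and then $t^L\odot t\odot y\to y$ is an epimorphism.
\end{proof}

\begin{defn}
A category $\CX$ is \emph{concrete} if it has a functor $\omega_\CX:\CX\to\bk$ such that, for every Grothendieck category $\CV$, the category $\CX\boxtimes\CV$ is Grothendieck and the induced functor $\CX\boxtimes\CV\to\CV$ is faithfully exact. The induced functor is again denoted by $\omega_\CX$.
\end{defn}

If $\CX$ is concrete and $g$ is an exact functor between Grothendieck categories, then $\Id_\CX\boxtimes g$ is exact, as one sees by applying $\omega_\CX$.

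\begin{rem}\label{rem:omega}
A locally finite category $\CX$ is the category of comodules over a coalgebra $H$ \cite[Theorem 1.9.15]{egno}. For Grothendieck $\CV$, the category $\CX\boxtimes\CV$ consists of the $H$-comodules in $\CV$. Indeed, this is clear for the finite-dimensional subcoalgebras $H_i\subset H$. The category $\CX\boxtimes\CV$ is the limit of the resulting categories along right adjoints, and an $H$-comodule in $\CV$ is the directed union of its largest $H_i$-subcomodules. Thus $\CX$ is concrete, with $\omega_\CX$ the forgetful functor. Note that every $y\in\CX\boxtimes\CV$ embeds in $H\boxtimes\omega_\CX(y)$.

For a tensor category $\CT$, the exact functor $a\mapsto\omega_\CT(a^L)$ on compact objects is represented by a nonzero injective object $I$, so that
\[
\omega_\CT\simeq\Hom(\one,I\otimes-).
\]
The object $I\otimes t$ is injective for compact $t$. It is then injective for all $t$, because filtered colimits of injectives in $\CT$ are injective. Hence $I\otimes-$ carries short exact sequences to split ones.
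\end{rem}

\subsection{Admissible module categories}

Let $\CT$ be a multi-tensor category and $\CM$ a right $\CT$-module. For $p\in\CM$, let $[p,-]:\CM\to\CT$ be the right adjoint of $p\odot-$.

\begin{defn}\label{def:adm}
We say that $\CM$ is \emph{admissible} if there is a set of nonzero objects $p_j$, $j\in J$, called \emph{generators}, such that the functors $[p_j,-]$ preserve colimits and are jointly conservative. Admissible left modules are defined in the same way. A $\CC$-$\CD$-bimodule is \emph{admissible} if it is admissible as a right $\CC^\rev\boxtimes\CD$-module, and \emph{right admissible} if it is admissible as a right $\CD$-module.
\end{defn}

In other words, the module functor $\CT^J\to\CM$, $(t_j)\mapsto\bigoplus p_j\odot t_j$, is generating. The admissible modules with one generator are the categories $\LMod_A(\CT)$, where $A$ is a nonzero algebra in $\CT$. The next proposition is standard; compare \cite[Theorem 2.2.3]{kz} and \cite[Section 4]{bbj}.

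\begin{prop}\label{prop:adm}
Let $\CM$ be an admissible right $\CT$-module and $\CM^\vee=\Fun_\CT(\CM,\CT)$.
\begin{enumerate}
\item For a left $\CT$-module $\CY$, the functors $u_j=[p_j,-]\boxtimes_\CT\Id_\CY$ identify $\CM\boxtimes_\CT\CY$ with the category of families $(y_j)$ in $\CY$ with a unital associative action $[p_i,p_j]\odot y_j\to y_i$.
\item For a right $\CT$-module $\CX$, the functor $\CX^J\to\Fun_\CT(\CM,\CX)$, $(x_j)\mapsto\bigoplus x_j\odot[p_j,-]$, is generating, and its right adjoint is evaluation at the $p_j$. Moreover, $\CX\boxtimes_\CT\CM^\vee\simeq\Fun_\CT(\CM,\CX)$.
\item If $\CT$ is a tensor category and $\CY$ is Grothendieck, then $\CM\boxtimes_\CT\CY$ is Grothendieck. The functor $\bigoplus u_j$ is faithfully exact, and so is $y\mapsto m\boxtimes_\CT y$ for $m\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply $-\boxtimes_\CT\CY$ and $\Fun_\CT(-,\CX)$ to the adjunction between $\CT^J$ and $\CM$. This gives (1) and the first claim of (2). In particular, $\CM^\vee$ is admissible. By the mirror image of (1), the categories $\CX\boxtimes_\CT\CM^\vee$ and $\Fun_\CT(\CM,\CX)$ are then monadic over $\CX^J$ with the same monad. Part (3) follows from (1), Lemma \ref{lem:biexact} and the formula $u_j(m\boxtimes_\CT y)=[p_j,m]\odot y$.
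\end{proof}

By (2), $\Fun_\CT(\CM,-)$ commutes with relative tensor products along any action commuting with that of $\CT$. Also, for admissible $\CM$ and $\CM'$, the module $\CM\boxtimes\CM'$ is admissible and
\begin{equation}\label{eq:kunneth}
\End_\CT(\CM)\boxtimes\End_{\CT'}(\CM')\simeq\End_{\CT\boxtimes\CT'}(\CM\boxtimes\CM').
\end{equation}
By (3) with $\CY=\CT\boxtimes\CV$, an admissible module over a tensor category is concrete, with $\omega_\CM=\bigoplus_j\omega_\CT[p_j,-]$.

We write $\CT^e=\CT^\rev\boxtimes\CT$. It acts on $\CT$ from the right by $x\odot(a\boxtimes b)=a\otimes x\otimes b$.

\begin{lem}\label{lem:bimod}
Let $\CB,\CC,\CD$ be indecomposable multi-tensor categories.
\begin{enumerate}
\item If ${}_\CB\CL_\CC$ is admissible (resp.\ right admissible) and ${}_\CC\CM_\CD$ is right admissible, then $\CL\boxtimes_\CC\CM$ is admissible (resp.\ right admissible).
\item $\CC$ is Morita equivalent to a tensor category, by mutually inverse bimodules which are admissible on each side.
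\item A tensor category $\CT$ is an admissible $\CT^e$-module, with the single generator $\one$.
\item A right admissible $\CC$-$\CD$-bimodule is admissible. The converse holds if $\CC$ has enough projectives.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A generating functor $(\CB\boxtimes\CC)^J\to\CL$ induces a generating functor $(\CB\boxtimes\CM)^J\to\CL\boxtimes_\CC\CM$, and generating functors compose. For the second version take $\CB=\bk$.

(2) Write $\one=\bigoplus e_i$ with $e_i$ simple, and put $\CT=e_1\CC e_1$. As in \cite[Theorem 2.5.1]{kz}, there are nonzero compact objects $a_i\in e_i\CC e_1$. The maps $a_i\otimes a_i^R\to e_i$ are epimorphisms, so the exact functors $a_i^R\otimes-$ are jointly conservative. Thus the $a_i$ are generators of the right $\CT$-module $\CC e_1$, and $e_1\CC$ is treated symmetrically. The categories $\CC e_1\boxtimes_\CT e_1\CC$ and $\CC$ are monadic over a product of copies of $e_1\CC$ with the same monad, hence equivalent. Finally, $e_1\CC\boxtimes_\CC\CC e_1\simeq\CT$, and $e_1$ is a generator of both bimodules over $\CC$.

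(3) The functor $\CT^e\to\CT$ preserves compact objects, so $[\one,-]$ preserves filtered colimits. By Remark \ref{rem:adjoint}, $[\one,x]\simeq[\one,\one]\otimes(\one\boxtimes x)$, and this is faithfully exact in $x$.

(4) By (1), (2) and their mirror images, we may assume that $\CC$ is a tensor category. By (3), the functor $\CC\boxtimes\CC\to\CC$ is generating. Hence so is $\CC\boxtimes\CM\to\CM$, which proves the first claim. If $\CC$ has enough projectives, then it is an admissible $\bk$-module, and the mirror image of (1) applies to $\CC\boxtimes_\CC\CM$.
\end{proof}

All notions below are invariant under the Morita equivalences of (2). \emph{In proofs we may therefore replace indecomposable multi-tensor categories by tensor categories.}

\begin{exam}
By (4) with $\CD=\bk$, every module category generated by compact projective objects is admissible. This includes the ind-completions of semisimple module categories and of finite module categories. For a tensor functor $f:\CC\to\CD$, the bimodule ${}_f\CD$ is right admissible.
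\end{exam}

\subsection{The dual category}\label{sec:dual}

\begin{defn}\label{def:type}
A monoidal category is \emph{of tensor type} if it is equivalent to $\End_\CT(\CM)$ for some tensor category $\CT$ and some nonzero admissible right $\CT$-module $\CM$.
\end{defn}

Examples are the indecomposable multi-tensor categories, the categories $\BMod_{A|A}(\CT)$ with $A\neq0$, and the category of all modules over a Hopf algebra with bijective antipode.

\begin{defn}
Let $\CA$ be a monoidal Grothendieck category. An object $a$ is \emph{faithfully flat} if $a\otimes-$ is faithfully exact. A subobject $a'\subset a$ is \emph{pure} if $a'\otimes b\to a\otimes b$ is a monomorphism for all $b$. A monoidal functor $\mu:\CA\to\CA'$ between such categories is \emph{flat} if it preserves faithfully flat objects. It is \emph{dominant} if every object of $\CA'$ is a quotient of a pure subobject of some $\mu(a)$.
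\end{defn}

For the rest of this section, $\CT$ is a tensor category, $\CM$ is a nonzero admissible right $\CT$-module with generators $p_j$, and $\CA=\End_\CT(\CM)$. Put
\[
\rho_j:\CM\to\CA,\qquad \rho_j(m)=m\odot[p_j,-].
\]

\begin{rem}\label{rem:rho}
By Proposition \ref{prop:adm}(2), the category $\CA$ is Grothendieck, and exactness in $\CA$ is tested by evaluation at the $p_j$. Every $a\in\CA$ is a quotient of the exact functor $\bigoplus\rho_j(a(p_j))$. By Lemma \ref{lem:biexact}, each $\rho_j$ is faithfully exact, and $a\circ\rho_j(m)\simeq\rho_j(a(m))$. It follows that $a$ is faithfully flat if and only if $a:\CM\to\CM$ is faithfully exact. Likewise, $a'\to a$ is the inclusion of a pure subobject if and only if $a'(m)\to a(m)$ is a monomorphism for all $m$.
\end{rem}

A full subcategory of a Grothendieck category is \emph{saturated} if it is stable under subquotients and direct sums. It is then Grothendieck. For a simple object $s$, we write $\langle s\rangle$ for the saturated subcategory of direct sums of copies of $s$. If $s$ lies in a locally finite category $\CX$, then $\langle s\rangle\boxtimes\CV\simeq\CV$ is saturated in $\CX\boxtimes\CV$, by Remark \ref{rem:omega}.

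\begin{lem}\label{lem:sat}
Let $\CV$ be a Grothendieck category and $\CX\subset\CM\boxtimes\CV$ a saturated $\CA$-submodule. Then $\CX=\CM\boxtimes\CV_0$, where $\CV_0$ consists of the $v\in\CV$ with $m\boxtimes v\in\CX$ for all $m\in\CM$.
\end{lem}

\begin{proof}
The subcategory $\CV_0$ is saturated. By Remark \ref{rem:omega} and Proposition \ref{prop:adm}(1), $\CM\boxtimes\CV_0$ is the full subcategory of those $x$ with $\omega_\CM(x)\in\CV_0$. It is generated under colimits by objects of $\CX$, so it lies in $\CX$.

Conversely, fix $m\in\CM$. The monomorphisms $\one\otimes_k\omega_\CT(t)\to I\otimes t$ induce a natural map
\[
m\boxtimes\omega_\CT(y)\to(m\odot I)\boxtimes_\CT y,\qquad y\in\CT\boxtimes\CV .
\]
Both sides are exact in $y$, and the map is a monomorphism for $y=t\boxtimes v$. Every $y$ embeds in such an object, so the map is always a monomorphism. For $x\in\CX$ and $y=u_j(x)$, its target is $\rho_j(m\odot I)\odot x\in\CX$. Hence $\omega_\CM(x)=\bigoplus\omega_\CT(u_jx)$ lies in $\CV_0$.
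\end{proof}

\subsection{Descent and the double centralizer}\label{sec:descent}

Fix one generator $p$ of $\CM$, and let $\rho(m)=m\odot[p,-]$. The comonad $K=\rho(p)$ is a coalgebra in $\CA$; for $\CM=\LMod_A(\CT)$ it is Sweedler's coring $A\otimes A$ \cite{sw}. The object $p$ is a left $K$-comodule in $\CM$, and $\rho(m)$ is a right $K$-comodule. Put
\[
a_0=\bigoplus\nolimits_j\rho_j(p\odot I).
\]
This functor is faithfully exact. By Remark \ref{rem:omega}, it carries short exact sequences in $\CM$ to split ones.

\begin{defn}
A left $\CA$-module is \emph{flat} if it is a Grothendieck category, every $\rho_j(m)$ acts on it by an exact functor, and $a_0$ acts by a faithfully exact functor.
\end{defn}

\begin{rem}\label{rem:flat}
The objects $\rho_j(m)\oplus\one$ and $a_0$ are faithfully flat. So a Grothendieck $\CA$-module is flat if all faithfully flat objects act on it by faithfully exact functors.
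\end{rem}

\begin{prop}\label{prop:descent}
Let $\CX$ be a flat left $\CA$-module and $\CY=\Fun_\CA(\CM,\CX)$.
\begin{enumerate}
\item The functor $\Phi\mapsto\Phi(p)$ identifies $\CY$ with the category of $K$-comodules in $\CX$. In particular, $\CY$ is Grothendieck.
\item The evaluation functor $\CM\boxtimes_\CT\CY\to\CX$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Phi:\CM\to\CX$ be additive, not assumed to preserve colimits, with $a_0\odot\Phi(-)\simeq\Phi\circ a_0$. Then $\Phi$ preserves short exact sequences, because $\Phi\circ a_0$ does and $a_0\odot-$ is faithfully exact.

In particular, every $\Phi\in\CY$ is exact. Let $B=[p,p]$. The diagram $\one\to B\rightrightarrows B\otimes B$ becomes a split equalizer after tensoring with $B$, so it is an equalizer. Acting on $m$, we obtain the equalizer $m\to\rho(m)(p)\rightrightarrows\rho(m)K(p)$. Applying $\Phi$ identifies $\Phi(m)$ with the cotensor product $\rho(m)\,\square_K\,\Phi(p)$, compatibly with the action of $\CA$.

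Conversely, for a $K$-comodule $y$ put $\Phi_y(m)=\rho(m)\,\square_K\,y$. This preserves filtered colimits. The canonical map $a\odot\Phi_y(m)\to\Phi_y(a(m))$ is invertible whenever $a$ acts exactly on $\CX$. Taking $a=a_0$, we see that $\Phi_y$ preserves short exact sequences, hence all colimits. Since the $\rho_j(m')$ generate $\CA$ under colimits, the canonical map is invertible for all $a$. Thus $\Phi_y\in\CY$, and $\Phi_y(p)=K\,\square_K\,y\simeq y$.

(2) For $x\in\CX$, the functors $\Phi_{j,x}=\rho_j(-)\odot x$ form a family as in Proposition \ref{prop:adm}(1). This defines a functor $\CX\to\CM\boxtimes_\CT\CY$. Evaluation carries this family to $a\odot x$, where $a$ is the coequalizer of
\[
\bigoplus\nolimits_{i,j}\rho_j(p_i\odot[p_i,p_j])\rightrightarrows\bigoplus\nolimits_j\rho_j(p_j),
\]
and this coequalizer is $\Id_\CM$. In the other direction, for $x=\Phi(m)$ we have $\Phi_{j,x}\simeq\Phi(-\odot[p_j,m])=u_j(m\boxtimes_\CT\Phi)$. So the two functors are mutually inverse.
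\end{proof}

\begin{cor}\label{cor:double}
For every Grothendieck left $\CT$-module $\CY$, the canonical functor $\CY\to\Fun_\CA(\CM,\CM\boxtimes_\CT\CY)$ is an equivalence. In particular, $\CT^\rev\simeq\End_\CA(\CM)$.
\end{cor}

\begin{proof}
The object $\rho_j(m)$ acts on $\CM\boxtimes_\CT\CY$ by $x\mapsto m\boxtimes_\CT u_j(x)$, so this module is flat by Proposition \ref{prop:adm}(3). The functor $y\mapsto p\boxtimes_\CT y$ is faithfully exact and its comonad is $K$. It therefore identifies $\CY$ with the $K$-comodules. Now apply Proposition \ref{prop:descent}(1).
\end{proof}

For exact modules over finite tensor categories, the last assertion is the double centralizer theorem of \cite{eo}.

\subsection{The center and its monoidal modules}\label{sec:center}

Let $\CZ=\FZ(\CT)$ be the category of objects $z\in\CT$, not necessarily compact, with a half-braiding $\beta_{z,-}:z\otimes-\to-\otimes z$. We identify $\CZ$ with $\End_{\CT^e}(\CT)$. By Lemma \ref{lem:bimod}(3), the two preceding subsections apply to it. In particular, the forgetful functor $F:\CZ\to\CT$ has a faithfully exact left adjoint $L$. Hence every $t\in\CT$ embeds in $FL(t)$. By \eqref{eq:kunneth}, $\FZ(\CC^\rev\boxtimes\CD)\simeq\overline{\FZ(\CC)}\boxtimes\FZ(\CD)$, where the bar reverses the braiding.

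The category $\CZ$ acts on any product $\CX\boxtimes_\CT\CY=\CX\boxtimes_\CT\CT\boxtimes_\CT\CY$ through the middle factor. In particular, it acts on every $\CT$-module by $\CT$-module functors.

\begin{prop}\label{prop:split}
\leavevmode
\begin{enumerate}
\item Let $\CX$ be a right and $\CY$ a left $\CT$-module such that $\CX\boxtimes\CY$ is Grothendieck. Then $x\boxtimes y\mapsto(x\odot-)\boxtimes_\CT y$ defines an equivalence $\CX\boxtimes\CY\simeq\Fun_\CZ(\CT,\CX\boxtimes_\CT\CY)$.
\item The formula $a\boxtimes t\mapsto a(-)\odot t$ defines a monoidal equivalence $\CA\boxtimes\CT^\rev\simeq\End_\CZ(\CM)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\CX\boxtimes_\CT\CY\simeq\CT\boxtimes_{\CT^e}(\CX\boxtimes\CY)$, part (1) is Corollary \ref{cor:double} for the $\CT^e$-module $\CT$. Then
\[
\CA\boxtimes\CT\simeq\Fun_\CT(\CM,\CM\boxtimes\CT)\simeq\Fun_\CT(\CM,\Fun_\CZ(\CT,\CM))\simeq\Fun_\CZ(\CM,\CM),
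\]
and the composite is the functor in (2).
\end{proof}

We recall \cite[Definitions 2.6.1 and 2.6.6]{kz}, dropping finiteness.

\begin{defn}
A \emph{monoidal $\CZ$-module} is a monoidal category $\CB$ with a braided functor $\phi:\CZ\to\FZ(\CB)$. It is \emph{closed} if $\phi$ is an equivalence. A \emph{monoidal $\CZ$-module functor} $\theta:\CB\to\CB'$ is a monoidal functor with a monoidal isomorphism $\theta\phi\simeq\phi'$ that respects the half-braidings with the objects $\theta(b)$. Isomorphisms between such functors are required to respect these data. A \emph{monoidal $\CZ_1$-$\CZ_2$-bimodule} is a monoidal $\overline{\CZ_1}\boxtimes\CZ_2$-module.
\end{defn}

The action $z\mapsto-\odot z$ makes $\FZ(\CM):=\CA$ a monoidal $\CZ$-module. For $\CT=\CC^\rev\boxtimes\CD$, this is the monoidal bimodule $\Fun_{\CC|\CD}(\CM,\CM)$ of \cite{kz}. For a single generator, the next result is a case of Schauenburg's theorem \cite{sch}.

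\begin{cor}\label{cor:closed}
The monoidal $\CZ$-module $\FZ(\CM)$ is closed.
\end{cor}

\begin{proof}
Since $\CA=\End_\CT(\CM)$, we have $\FZ(\CA)\simeq\Fun_{\CA|\CT}(\CM,\CM)$. Since $\CT^\rev\simeq\End_\CA(\CM)$, we also have $\CZ\simeq\Fun_{\CA|\CT}(\CM,\CM)$. The resulting equivalence $\CZ\simeq\FZ(\CA)$ is $\phi$.
\end{proof}

\begin{defn}
Let $\CB$ be a monoidal $\CZ$-module. A $\CB$-$\CT$-bimodule $\CN$ is \emph{centered} if it is equipped with an isomorphism
\[
\gamma_{z,n}:\phi(z)\odot n\to n\odot z
\]
between the two monoidal functors $\CZ\to\Fun_{\CB|\CT}(\CN,\CN)$. A \emph{centered functor} is a bimodule functor that respects $\gamma$.
\end{defn}

Equivalently, the action $\CB\to\End_\CT(\CN)$ is a monoidal $\CZ$-module functor. For instance, $\CM$ is a centered $\CA$-$\CT$-bimodule.

\begin{lem}\label{lem:centered}
Let $\CB$ be a monoidal $\CZ$-module.
\begin{enumerate}
\item For a left $\CB$-module $\CX$, the formula $b\odot\Phi\odot t=b\odot\Phi(t\otimes-)$ makes $\Fun_\CZ(\CT,\CX)$ a centered $\CB$-$\CT$-bimodule, functorially in $\CX$.
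\item Let $\CN$ be a centered $\CB$-$\CT$-bimodule and $\CY$ a left $\CT$-module. Then the functor $\CN\boxtimes\CY\to\Fun_\CZ(\CT,\CN\boxtimes_\CT\CY)$ is centered, where $\CB$ and $\CT$ act on the source through $\CN$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The half-braidings make $b\odot-$ and $t\otimes-$ into $\CZ$-module functors, which defines the two actions. Let $s_{z,t}:\phi(z)\odot\Phi(t)\to\Phi(z\otimes t)$ be the module structure of $\Phi$, and put $\gamma_{z,\Phi}=s_{z,-}$. The module structures of $\phi(z)\odot\Phi$ and $\Phi\odot z$ at $w\in\CZ$ are obtained from $s$ by inserting $\beta_{\phi(w),\phi(z)}$ and $\beta_{w,z}$, respectively. As $\phi$ is braided, $\gamma_{z,\Phi}$ is a morphism of $\CZ$-module functors. It is compatible with the two actions by the definition of the module structures on $b\odot\Phi$ and $\Phi\odot t$. It is monoidal in $z$ by the associativity of $s$.

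(2) The module structure of $(n\odot-)\boxtimes_\CT y$ at $z$ is $(\gamma_{z,n}\odot-)\boxtimes_\CT\Id_y$. So the functor respects $\gamma$. It is a bimodule functor because $\gamma_{z,-}$ is a morphism of bimodule functors.
\end{proof}

\section{The center functor}

\subsection{A Skolem--Noether theorem}\label{sec:sn}

Let $\CT$ be a tensor category with center $\CZ$, and $\CM$ a nonzero admissible right $\CT$-module.

\begin{thm}\label{thm:factor}
Let $\CX$ be a centered $\FZ(\CM)$-$\CT$-bimodule which is flat over $\FZ(\CM)$. Then there are a Grothendieck category $\CV$ and a centered equivalence $\CX\simeq\CM\boxtimes\CV$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:descent}, $\CX\simeq\CM\boxtimes_\CT\CY$ as $\FZ(\CM)$-modules, with $\CY$ Grothendieck. Proposition \ref{prop:split}(1) and Lemma \ref{lem:centered} give centered equivalences
\[
\CX\boxtimes\CT\simeq\Fun_\CZ(\CT,\CX)\simeq\Fun_\CZ(\CT,\CM\boxtimes_\CT\CY)\simeq\CM\boxtimes\CY .
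\]
They carry $\CX\simeq\CX\boxtimes\langle\one\rangle$ to a saturated $\FZ(\CM)$-submodule of $\CM\boxtimes\CY$. Apply Lemma \ref{lem:sat}.
\end{proof}

In the finite case, the device of locating $\CM$ inside $\CM\boxtimes\CM^{\mathrm{op}}$ appears in \cite{sy}. The next lemma removes the factor $\CV$. Its last step is the classical argument of \cite{vz}.

\begin{lem}\label{lem:cancel}
Let $\CQ$ be a concrete right $\CT$-module and $\CV$ a Grothendieck category, such that $\CP=\CQ\boxtimes\CV$ is nonzero and admissible. Suppose that every object of $\End_\CT(\CP)$ is a quotient of a pure subobject of some $a\boxtimes\Id_\CV$ with $a\in\End_\CT(\CQ)$. Then $\CV\simeq\bk$.
\end{lem}

\begin{proof}
Fix $0\neq q\in\CQ$ and let $\iota(v)=q\boxtimes v$. The functor $\omega_\CQ\iota=\omega_\CQ(q)\otimes_k-$ is faithfully exact. It preserves arbitrary intersections of subobjects, since a direct sum in $\CV$ embeds in the corresponding product. Hence $\iota$ has the same properties.

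The category $\CP$ is generated by compact objects. Choose a nonzero map $c\to\iota(v)$ with $c$ compact, and let $v_0\subset v$ be the least subobject such that the map factors through $\iota(v_0)$. Then $v_0\neq0$, and $v_0$ is not a directed union of proper subobjects. By Zorn's lemma it has a simple quotient $s$.

Let $g$ be an endofunctor of $\CV$. Apply the hypothesis to $\Id_\CQ\boxtimes g$, evaluate at $q\boxtimes v$, and apply $\omega_\CQ$. By Remark \ref{rem:rho}, there is a vector space $U$ such that $g(v)$ is a subquotient of $U\otimes_kv$, naturally in $v$.

Taking $g=\omega_\CP(\iota-)\otimes_kw$ and $v=s$ shows that every $w\in\CV$ lies in $\langle s\rangle$. So $\CV$ is the category of right modules over a division algebra $\Delta$.

Taking $g=-\otimes_k\Delta$ and $v=\Delta$ shows that the bimodule $\Delta\otimes_k\Delta$ is a subquotient of a direct sum of copies of the simple bimodule $\Delta$. It therefore contains a nonzero element $\sum x_i\otimes y_i$, with the $y_i$ linearly independent, such that $\sum dx_i\otimes y_i=\sum x_i\otimes y_id$ for all $d\in\Delta$. The $x_i$ span a nonzero finite-dimensional left ideal. Hence $\Delta$ is finite-dimensional, and $\Delta=k$.
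\end{proof}

\begin{cor}\label{cor:sn}
Let $\CM,\CM'$ be nonzero admissible right $\CT$-modules. Every equivalence $\theta:\FZ(\CM)\to\FZ(\CM')$ of monoidal $\CZ$-modules is isomorphic to conjugation by a module equivalence $f:\CM\to\CM'$, and $f$ is unique up to isomorphism.
\end{cor}

\begin{proof}
Through $\theta$, the category $\CM'$ is a centered $\FZ(\CM)$-$\CT$-bimodule. A centered equivalence $\CM\to\CM'$ is the same as a module equivalence $f$ with an isomorphism $\theta\simeq f\circ-\circ f^{-1}$ of monoidal $\CZ$-module functors. By Remarks \ref{rem:rho} and \ref{rem:flat}, $\CM'$ is flat. So Theorem \ref{thm:factor} and Lemma \ref{lem:cancel} prove existence.

For uniqueness, let $f$ be a centered autoequivalence of $\CM$. By the proof of Corollary \ref{cor:closed}, $f\simeq-\odot z$ as a bimodule functor, for an invertible $z\in\CZ$. That $f$ is centered means that $\beta_{z,w}\beta_{w,z}=\Id$ for all $w\in\CZ$. Thus $\beta_{z,-}:z\otimes-\to-\otimes z$ is an isomorphism in $\End_\CZ(\CT)$. By Proposition \ref{prop:split}(1), $F(z)\boxtimes\one\simeq\one\boxtimes F(z)$, so $F(z)\simeq\one$. Now $\beta_{z,-}$ is an automorphism of $\Id_\CT$ which is trivial on all $F(w)$. Every object embeds in some $F(w)$, so $z\simeq\one$.
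\end{proof}

\subsection{Functoriality of center}\label{sec:functorial}

Let $\CC,\CD,\CE$ be indecomposable multi-tensor categories and $\CZ=\FZ(\CD)$.

\begin{defn}\label{def:composite}
Let $\CA$, $\CA'$, $\CA''$ be monoidal bimodules of tensor type over $\FZ(\CC)$-$\CZ$, $\CZ$-$\FZ(\CE)$ and $\FZ(\CC)$-$\FZ(\CE)$, respectively. A monoidal $\FZ(\CC)$-$\FZ(\CE)$-bimodule functor $\mu:\CA\boxtimes\CA'\to\CA''$ is \emph{balanced} if it is equipped with a monoidal isomorphism
\[
\mu(\phi(z)\boxtimes\one)\simeq\mu(\one\boxtimes\phi'(z)),\qquad z\in\CZ,
\]
that respects the half-braidings with the objects $\mu(g)$, $g\in\CA\boxtimes\CA'$. We call $\CA''$ a \emph{composite} of $\CA$ and $\CA'$ if there is a balanced $\mu$ which is flat and dominant.
\end{defn}

A balanced functor descends to a monoidal functor $\CA\boxtimes_\CZ\CA'\to\CA''$. The definition refers only to the three centers and to the monoidal bimodules, and not to $\CC,\CD,\CE$ themselves.

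\begin{thm}\label{thm:composite}
Let ${}_\CC\CM_\CD$, ${}_\CD\CN_\CE$ and ${}_\CC\CP_\CE$ be nonzero admissible bimodules. Then $\FZ(\CP)$ is a composite of $\FZ(\CM)$ and $\FZ(\CN)$ if and only if $\CP\simeq\CM\boxtimes_\CD\CN$.
\end{thm}

\begin{proof}
Put $\CT=\CC^\rev\boxtimes\CE$ and $\CR=\CT\boxtimes\CD\boxtimes\CD^\rev$. The right $\CR$-module $\CX=\CM\boxtimes\CN$ is admissible, and $\CG=\FZ(\CM)\boxtimes\FZ(\CN)$ equals $\End_\CR(\CX)$ by \eqref{eq:kunneth}. Let
\[
\CQ=\CM\boxtimes_\CD\CN=\CD\boxtimes_{\CD^e}\CX .
\]
By Proposition \ref{prop:adm}(3), the canonical functor $\pi:\CX\to\CQ$ and its right adjoint $u$ are faithfully exact, and $\CQ$ is nonzero and concrete. Each $g\in\CG$ induces $\mu_0(g)\in\End_\CT(\CQ)$, with $\mu_0(g)\pi\simeq\pi g$ and $u\mu_0(g)\simeq gu$.

\emph{Sufficiency.} Assume that $\CQ$ is admissible. The functor $\mu_0:\CG\to\FZ(\CQ)$ is balanced, since both $\phi(z)\boxtimes\one$ and $\one\boxtimes\phi'(z)$ act through the factor $\CD$ of $\CD\boxtimes_{\CD^e}\CX$. It is flat by Remark \ref{rem:rho}, since $u\mu_0(g)\simeq gu$.

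For dominance, it suffices by Remark \ref{rem:rho} to consider an exact functor $f\in\FZ(\CQ)$. Then $h=uf\pi$ is an exact $\CT$-module endofunctor of $\CX$. Let $\alpha:\CD^e\boxtimes\CX\to\CX$ be the action and $\alpha^R$ its right adjoint. By Lemma \ref{lem:bimod}(3) and Proposition \ref{prop:adm}(3), $\alpha$ is generating and faithfully exact. So
\[
g=\alpha\circ(\Id\boxtimes h)\circ\alpha^R
\]
lies in $\CG$, and the unit $\one\boxtimes x\to\alpha^R(x)$ is a monomorphism. It induces a map $h\to g$ of $\CT$-module functors which is a monomorphism on every object. Therefore $\pi hu$ is a pure subobject of $\pi gu\simeq\mu_0(g)\pi u$. The comonad $\pi u$ is the action of $L(\one)\in\CZ$, so $\mu_0(g)\pi u$ lies in the image of $\mu_0$. Finally, the counits give an epimorphism $\pi hu=\pi uf\pi u\to f$.

\emph{Necessity.} Let $\mu:\CG\to\FZ(\CP)$ be balanced, flat and dominant. Then $\CP$ is a $\CG$-$\CT$-bimodule, centered over $\FZ(\CT)$. The balancing identifies the two actions of $\CZ$ on $\CP$ by $\CG$-$\CT$-bimodule functors. So
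\[
\CW=\Fun_\CZ(\CD,\CP)
\]
is a $\CG$-$\CR$-bimodule. It inherits from $\CP$ a centering over $\FZ(\CT)$. Lemma \ref{lem:centered}(1), applied to $\CD$ and to $\CD^\rev$, gives centerings over $\FZ(\CD)$ and $\FZ(\CD^\rev)$. All three consist of isomorphisms of $\CG$-$\CR$-bimodule functors, so together they form a centering over $\FZ(\CR)$.

Since $\mu$ is flat, faithfully flat objects of $\CG$ act on $\CP$ by faithfully exact functors. This applies to $\phi(z)\boxtimes\one$ for $z\neq0$, so $\CP$ is flat over $\CZ$. By Proposition \ref{prop:descent}(1), $\CW$ is Grothendieck, and evaluation at $\one$ is a faithfully exact $\CG$-module functor $\CW\to\CP$. Hence $\CW$ is flat over $\CG$, and Theorem \ref{thm:factor} gives $\CW\simeq\CX\boxtimes\CV$. By Proposition \ref{prop:descent}(2),
\[
\CP\simeq\CD\boxtimes_{\CD^e}\CW\simeq\CQ\boxtimes\CV
\]
as $\CG$-$\CT$-bimodules. Thus $\mu(g)\simeq\mu_0(g)\boxtimes\Id_\CV$. As $\mu$ is dominant, Lemma \ref{lem:cancel} shows that $\CV\simeq\bk$.
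\end{proof}

For finite categories, Kong and Zheng composed monoidal bimodules by the relative tensor product \cite[Theorem 3.1.7]{kz}. We now determine how far their formula extends.

\begin{lem}\label{lem:proj}
If $\CD$ has enough projectives, then evaluation $\Fun_{\CD|\CD}(\CD,\CX)\boxtimes_\CZ\CD\to\CX$ is an equivalence for every $\CD$-$\CD$-bimodule $\CX$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:adm}(2), evaluation becomes an equivalence after applying $\Fun_{\CD^e}(\CD,-)$. This operation takes a right $\CD^e$-module to its category of modules over the algebra $A=[\one,\one]$. So it suffices to show that a $\CD^e$-module functor $f$ which induces an equivalence on $A$-modules is an equivalence.

Let $\eta$ be the unit of the adjunction between $f$ and its right adjoint. The adjunction lifts to $A$-modules, so $\eta$ is invertible on each $x\odot A$. By Remark \ref{rem:adjoint}, $\eta_{x\odot q}=\eta_x\odot q$ for compact $q\in\CD^e$. If $q$ is also projective, then it is injective \cite[Proposition 6.1.3]{egno}, hence a retract of $A\otimes q$. So $\eta_x\odot q$ is invertible. Since $\one$ is the cokernel of a map between such objects $q$, the map $\eta_x$ is invertible. The same argument applies to the counit.
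\end{proof}

\begin{thm}\label{thm:proj}
If $\CD$ has enough projectives, then for all nonzero admissible bimodules ${}_\CC\CM_\CD$ and ${}_\CD\CN_\CE$, the bimodule $\CM\boxtimes_\CD\CN$ is admissible and the canonical functor
\begin{equation}\label{eq:fusion}
\FZ(\CM)\boxtimes_{\FZ(\CD)}\FZ(\CN)\to\FZ(\CM\boxtimes_\CD\CN),\qquad f\boxtimes g\mapsto f\boxtimes_\CD g,
\end{equation}
is an equivalence. If $\CD$ does not have enough projectives, then \eqref{eq:fusion} fails to be an equivalence for some $\CC,\CE$ and some right admissible $\CM,\CN$.
\end{thm}

\begin{proof}
Assume that $\CD$ has enough projectives. By Lemma \ref{lem:bimod}, $\CN$ is right admissible and $\CM\boxtimes_\CD\CN$ is admissible. Note that $\FZ(\CN)=\Fun_{\CD|\CD}(\CD,\End_\CE(\CN))$. We have
\begin{align*}
\FZ(\CM)\boxtimes_\CZ\FZ(\CN)
&\simeq\Fun_{\CC|\CD}(\CM,\CM\boxtimes_\CZ\FZ(\CN))\\
&\simeq\Fun_{\CC|\CD}(\CM,\CM\boxtimes_\CD\End_\CE(\CN))\\
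&\simeq\Fun_{\CC|\CD}(\CM,\Fun_\CE(\CN,\CM\boxtimes_\CD\CN))
\simeq\FZ(\CM\boxtimes_\CD\CN).
\end{align*}
The first and third equivalences come from Proposition \ref{prop:adm}(2), and the second from Lemma \ref{lem:proj}. The composite carries $f\boxtimes g$ to the functor $m\boxtimes_\CD n\mapsto f(m)\boxtimes_\CD g(n)$, so it is \eqref{eq:fusion}.

For the converse, let $\CC=\bk$ and $\CE=(\CD\boxtimes\CD)\rtimes\mathbb{Z}/2$, where $\mathbb{Z}/2$ exchanges the factors. Embed $\CD$ as $\CD\boxtimes\one$, and take $\CM=\CD$, $\CN=\CE$. The odd part of $\CE$ is the free $\CD$-$\CD$-bimodule $\CD\boxtimes\CD$. If \eqref{eq:fusion} is an equivalence, then $\CE$ is generated under colimits by the objects $d\otimes x$, with $d\in\CD$ compact and $x$ centralizing $\CD$. So there are $x\in\CD\boxtimes\CD$, a nonzero map $(d\boxtimes\one)\otimes x\to\one\boxtimes\one$, and isomorphisms $(y\boxtimes\one)\otimes x\simeq x\otimes(\one\boxtimes y)$ natural in $y\in\CD$.

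By the mirror image of Remark \ref{rem:omega}, write $\omega_\CD\simeq\Hom(\one,-\otimes I')$ with $I'$ injective. Put $r=(\Id\boxtimes\omega_\CD)(x)\in\CD$. Then
\[
y\otimes r\simeq\bigl(\Id\boxtimes\Hom(\one,-\otimes y\otimes I')\bigr)(x),
\]
so $-\otimes r$ carries short exact sequences to split ones. Hence $\Hom(r,y)\simeq\Hom(y^L\otimes r,\one)$ is exact in compact $y$. There is a nonzero map $r\to d^R$, so $r$ has a simple quotient $s$. Choose a compact $r_0\subset r$ mapping onto $s$.

If $y\to s$ is an essential epimorphism with $y$ compact, then $r\to s$ lifts to $y$, and $r_0\to y$ is onto. So there is such a $y$ of maximal length. It has no nonsplit extension by a simple object, and is therefore projective. The epimorphisms $t\otimes y^L\otimes y\to t$ show that $\CD$ has enough projectives.
\end{proof}

\begin{rem}
The converse is modeled on the classical link between integrals and projective comodules \cite{lin}. It applies, for example, to representations of the additive group. It shows that the relative tensor product cannot serve as the composition law for all tensor categories.
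\end{rem}

\subsection{Realizing a braided equivalence}\label{sec:realize}

\begin{thm}\label{thm:realize}
Let $\CS,\CT$ be tensor categories and $\phi:\FZ(\CT)\to\FZ(\CS)$ a braided equivalence. Then there is an invertible centered $\CS$-$\CT$-bimodule which is admissible on each side.
\end{thm}

\begin{proof}
Let $\CZ=\FZ(\CT)$. We regard $\CS$ as a monoidal $\CZ$-module through $\phi$, and proceed in four claims.

\emph{Claim 1. There is a centered $\CS$-$\CT$-bimodule $\CN\neq0$ with no saturated $\CT$-submodules other than $0$ and $\CN$, which as an $\CS$-module consists of the right comodules over a compact coalgebra $C\in\CS$.}

The bimodule $\CP=\Fun_\CZ(\CT,\CS)$ is centered by Lemma \ref{lem:centered}, and $\CS$ is flat over $\CZ$ by Lemma \ref{lem:biexact}. By Proposition \ref{prop:descent}(1), $\CP$ is a nonzero Grothendieck category, and evaluation at $\one$ is a faithfully exact $\CS$-module functor $U:\CP\to\CS$ whose right adjoint preserves colimits. So $\CP$ is the $\CS$-module of right comodules over a coalgebra $C_0\in\CS$.

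Let $(y,\delta)$ be a comodule. A compact subobject $y_0\subset y$ satisfies $\delta(y_0)\subset y_1\otimes C_0$ for some compact $y_1\subset y$. Then $\delta^{-1}(y_1\otimes C_0)$ is a subcomodule lying between $y_0$ and $y_1$. So every comodule is a union of compact ones. For a nonzero compact comodule $y$, the image of the coefficient map $y^L\otimes y\to C_0$ is a nonzero compact subcoalgebra. Choose such a subcoalgebra $C$ of minimal length, and let $\CN\subset\CP$ be the saturated $\CS$-submodule of $C$-comodules.

By minimality, $C$ is a quotient of $y^L\otimes y$ for every nonzero compact $y\in\CN$. Every $n\in\CN$ embeds in $U(n)\otimes C$. So $\CN$ has no nontrivial saturated $\CS$-submodules. Every object of $\CS$ or $\CT$ embeds in a central object, and the actions are exact. Since $\CP$ is centered, a saturated subcategory of $\CP$ is therefore stable under $\CS$ if and only if it is stable under $\CT$. This proves the claim.

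\emph{Claim 2. As a right $\CT$-module, $\CN\simeq\LMod_A(\CT)$ for a compact algebra $A$ with no nontrivial ideals.}

Let $L_\CS:\CS\to\FZ(\CS)$ be left adjoint to the forgetful functor. The functor $\Lambda=\phi^{-1}L_\CS U:\CN\to\CZ$ is faithfully exact. For compact $n\in\CN$, the functor $h(t)=\Hom_\CN(n,C\odot t)$ is left exact and preserves filtered colimits, and
\[
h(Fz)\simeq\Hom_\CN(n,\phi(z)\otimes C)\simeq\Hom_\CZ(\Lambda n,z).
\]
Let $\xi\in h(F\Lambda n)$ be the universal element, and let $c\subset F\Lambda n$ be a minimal compact subobject with $\xi\in h(c)$. The map $\Hom(c,t)\to h(t)$ defined by $\xi$ is injective, because a morphism that kills $\xi$ has a kernel $c'$ with $\xi\in h(c')$. It is surjective for $t=Fz$. Every $t$ is the kernel of a morphism $Fz\to Fz'$, so $c$ represents $h$.

Taking colimits in $n$, we see that $C\odot-:\CT\to\CN$ has a left adjoint $G$, which preserves compact objects and satisfies $LG\simeq\Lambda$. Thus $G$ is a faithfully exact $\CT$-module functor. It identifies $\CN$ with the left comodules over the compact coalgebra $G(C)$, that is, with the left modules over the dual algebra $A$. An ideal of $A$ defines a saturated submodule, so the claim follows from Claim 1.

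In particular, $\CN$ is admissible on each side. Put
\begin{align*}
\CA_1&=\End_\CT(\CN)\simeq\BMod_{A|A}(\CT), & \CN^\vee&=\Fun_\CT(\CN,\CT)\simeq\RMod_A(\CT),\\
\CA_2&=\End_\CS(\CN), & {}^\vee\CN&=\Fun_\CS(\CN,\CS).
\end{align*}
These categories are nonzero and locally finite, and the unit of $\CA_1$ is simple. For a nonzero compact right $A$-module $y$, the module map $A\to y^R\otimes y$ is a monomorphism, since its kernel is a proper ideal. So $\CN^\vee$ has no nontrivial saturated $\CT$-submodules.

\emph{Claim 3. There is a locally finite monoidal category $\CV$ with simple unit, together with monoidal equivalences $\CS\boxtimes\CV\simeq\CA_1$ and $\CV\boxtimes\CT^\rev\simeq\CA_2$ extending the actions of $\CS$ and $\CT$.}

The centering identifies the two actions of $\CZ$ on $\CN$. Proposition \ref{prop:split}(2) and its mirror image give
\[
\CA_1\boxtimes\CT^\rev\simeq\End_\CZ(\CN)\simeq\CS\boxtimes\CA_2 .
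\]
So $\CA_1$ and $\CA_2$ are saturated monoidal subcategories of $\End_\CZ(\CN)$. Let $\CV$ be their intersection. Since $\gamma$ is compatible with the $\CS$-action, the composite $\CS\to\CA_1\subset\End_\CZ(\CN)$ is the inclusion of the first factor of $\CS\boxtimes\CA_2$. Hence $\CA_1$ is a saturated $\CS$-submodule of $\CS\boxtimes\CA_2$, and Lemma \ref{lem:sat} for the regular module gives $\CA_1=\CS\boxtimes\CV$. By symmetry, $\CA_2=\CV\boxtimes\CT^\rev$. Being saturated in $\CA_1$, the category $\CV$ is locally finite with simple unit.

\emph{Claim 4. We have $\CV=\langle\one\rangle$.}

Consider $\CQ=\Fun_\CS(\CN,\CA_1)$. It is a $\CT$-$\CV$-bimodule, where $\CT$ acts through $\CN$ and $\CV$ acts by right multiplication on $\CA_1$. We compute it twice by Proposition \ref{prop:adm}(2). From $\CA_1\simeq\CS\boxtimes\CV$ we get
\[
\CQ\simeq{}^\vee\CN\boxtimes\CV,
\]
where $\CT$ acts on the first factor and $\CV$ on the second. From $\CA_1\simeq\CN\boxtimes_\CT\CN^\vee$ we get
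\[
\CQ\simeq\CA_2\boxtimes_\CT\CN^\vee\simeq\CV\boxtimes\CN^\vee,
\]
where both $\CT$ and $\CV$ act on $\CN^\vee$.

Let $g\in{}^\vee\CN$ be simple. Then $g\boxtimes\one$ is simple in $\CQ$, so it lies in $\CQ_0=\langle s\rangle\boxtimes\CN^\vee$ for some simple $s\in\CV$. The intersection of $\CQ_0\simeq\CN^\vee$ with ${}^\vee\CN\boxtimes\langle\one\rangle$ is a nonzero saturated $\CT$-submodule, hence equals $\CQ_0$. But $\CQ_0$ is stable under $\CV$. So $g\boxtimes v\in{}^\vee\CN\boxtimes\langle\one\rangle$ for every $v\in\CV$, which proves the claim.

By Claims 3 and 4, $\CN\boxtimes_\CT\CN^\vee\simeq\CA_1\simeq\CS$ and ${}^\vee\CN\boxtimes_\CS\CN\simeq\CA_2\simeq\CT$ as bimodules. Thus $\CN$ is invertible.
\end{proof}

\begin{rem}
Claim 1 follows, in coalgebra form, the strategy of \cite{eno-w} and \cite{ou}: transport the canonical algebra of one center to the other category and pass to a simple piece of it. Claims 3 and 4 take the place of the exactness theorem and the dimension count used there.
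\end{rem}

\subsection{Fully-faithfulness of the center functor}

In the two groupoids below, the morphisms are isomorphism classes of equivalences.

\begin{thm}\label{thm:groupoid}
Let $\CC,\CD$ be indecomposable multi-tensor categories. Then $\CM\mapsto\FZ(\CM)$ is an equivalence from the groupoid of nonzero admissible $\CC$-$\CD$-bimodules to the groupoid of closed monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodules of tensor type.
\end{thm}

\begin{proof}
Let $\CT=\CC^\rev\boxtimes\CD$. The functor is well defined by Corollary \ref{cor:closed} and fully faithful by Corollary \ref{cor:sn}.

Let $\CA$ be a closed monoidal $\FZ(\CT)$-module of tensor type, say $\CA=\End_\CS(\CL)$ as a monoidal category. By Corollary \ref{cor:closed}, we obtain a braided equivalence $\FZ(\CT)\simeq\FZ(\CA)\simeq\FZ(\CS)$. Let $\CN$ be the bimodule given by Theorem \ref{thm:realize}, and put $\CM=\CL\boxtimes_\CS\CN$. This module is admissible by Lemma \ref{lem:bimod}(1). Since $\CN$ is invertible, $a\mapsto a\boxtimes_\CS\Id_\CN$ is a monoidal equivalence $\CA\to\FZ(\CM)$. The centering of $\CN$ makes it an equivalence of monoidal $\FZ(\CT)$-modules.
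\end{proof}

By Theorems \ref{thm:composite} and \ref{thm:groupoid}, two closed monoidal bimodules of tensor type between centers have at most one closed composite, up to equivalence. We call a closed monoidal $\CZ_1$-$\CZ_2$-bimodule $\CA$ of tensor type \emph{composable} if $\CA'$ and $\CA$ have a closed composite for every center $\CZ_0$ and every closed monoidal $\CZ_0$-$\CZ_1$-bimodule $\CA'$ of tensor type. We now define two categories.
\begin{enumerate}
\item The objects of $\MT$ are all indecomposable multi-tensor categories over $k$. The morphisms are equivalence classes of nonzero right admissible bimodules, composed by the relative tensor product.
\item The objects of $\BT$ are the braided categories equivalent to the center of a tensor category. The morphisms are equivalence classes of composable closed monoidal bimodules of tensor type, composed by the closed composite.
\end{enumerate}

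\begin{thm}\label{thm:main}
The category $\BT$ is well defined, and the center is a fully faithful functor $\FZ:\MT\to\BT$ which preserves $\boxtimes$. On multi-tensor categories with enough projectives and on their centers, the following hold:
\begin{enumerate}
\item every nonzero admissible bimodule is a morphism of $\MT$;
\item every closed monoidal bimodule of tensor type is a morphism of $\BT$;
\item composition in $\BT$ is the relative tensor product.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\CM$ be a nonzero admissible $\CC$-$\CD$-bimodule. By Theorems \ref{thm:composite} and \ref{thm:groupoid}, $\FZ(\CM)$ is composable if and only if $\CL\boxtimes_\CC\CM$ is admissible for every admissible bimodule ${}_\CB\CL_\CC$. This holds for right admissible $\CM$ by Lemma \ref{lem:bimod}(1). The converse follows by taking $\CB=\bk$ and $\CL=\CC$.

So $\FZ$ is bijective on morphisms by Theorem \ref{thm:groupoid}, and it preserves composition by Theorem \ref{thm:composite}. In particular, composition in $\BT$ is associative and unital. The functor preserves $\boxtimes$ by \eqref{eq:kunneth}. Assertions (1)--(3) follow from Lemma \ref{lem:bimod}(4) and Theorem \ref{thm:proj}.
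\end{proof}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 3.3.7]{kz}. Let $\CC,\CD$ be multi-fusion categories in characteristic zero. If $\CM$ is finite and semisimple, then $\FZ(\CM)$ is multi-fusion by \cite{eno-f}. Conversely, a closed multi-fusion bimodule $\CA$ is indecomposable, hence of tensor type, and the bimodule $\CM$ constructed in the proof of Theorem \ref{thm:groupoid} is finite. Its module endofunctors are exact because $\CA$ is rigid. So $\CM$ is an exact module \cite{eo}, and thus semisimple.
\end{rem}

For a tensor functor $f:\CC\to\CD$, the monoidal bimodule $\FZ({}_f\CD)$ is the centralizer of $f$, that is, the category of objects of $\CD$ with a half-braiding along $f$. A bimodule equivalence ${}_f\CD\simeq{}_g\CD$ is multiplication by an invertible object. Theorem \ref{thm:groupoid} therefore gives the following.

\begin{cor}
Two tensor functors $f,g:\CC\to\CD$ between tensor categories are conjugate by an invertible object of $\CD$ if and only if their centralizers are equivalent as monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodules.
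\end{cor}

If $\CM$ is invertible, then the functors $\FZ(\CC)\to\FZ(\CM)\leftarrow\FZ(\CD)$ are equivalences, by the argument of \cite[Proposition 2.4.4]{kz}. So $\FZ(\CM)$ amounts to a braided equivalence of centers. Theorems \ref{thm:realize} and \ref{thm:groupoid} then give the next corollary, which is \cite[Theorem 1.1]{eno-h} for fusion categories and \cite[Theorem 5.1]{sy} for finite tensor categories.

\begin{cor}
For indecomposable multi-tensor categories $\CC$ and $\CD$, the groupoid of invertible admissible $\CC$-$\CD$-bimodules is equivalent to the groupoid of braided equivalences $\FZ(\CC)\to\FZ(\CD)$.
\end{cor}

\begin{rem}\label{rem:limits}
The field cannot be arbitrary, since over a general field there are fusion categories with equivalent centers which are not Morita equivalent \cite{ss}. Nor can the words ``of tensor type'' be omitted. The monoidal category of upper triangular $2\times2$ matrices over $\bk$ has center $\bk$, but it is not $\Fun_\bk(\CM,\CM)$ for an admissible $\CM$: its $(1,1)$ and $(2,2)$ corners are nonzero while its $(2,1)$ corner is zero.

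For finite pre-tensor categories, that is, finite monoidal categories with indecomposable unit whose projective objects have duals, the condition is automatic once the center is a finite tensor category. This is a theorem of D\'ecoppet and Stroi\'nski \cite[Theorem 1.1]{ds}. We do not know whether, for centers of categories with enough projectives, it can be replaced by invertibility in the Morita $4$-category of \cite{bjss}.
\end{rem}

\end{document}
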